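\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\Hoch}{Hoch}
\DeclareMathOperator{\Harr}{Harr}
\DeclareMathOperator{\Har}{Harrison}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mark}{Mark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ci}{\mathrm{C}_\infty}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\OC}{\mathcal{OC}}
\newcommand{\OCh}{\widehat{\mathcal{OC}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

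\begin{document}
\title{Marked Graphs and Harrison Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cooper's theorem that the Harrison complex of a cyclic $\Ci$ algebra is the value on the torus of a field theory defined on a category of 3-manifolds. The category has to be corrected: if all chains on the mapping class groups are used, as originally proposed, then the torus receives Hochschild homology.
\end{abstract}

\maketitle

\section{Introduction}

Costello \cite{Cos07} showed that a cyclic $\mathrm{A}_\infty$ algebra is an open field theory in dimension two, and that the universal open-closed extension of this theory sends the circle to the Hochschild complex. The resulting action of moduli spaces of surfaces is a higher genus form of Deligne's conjecture.

Cooper \cite{Cooper} proposed a commutative counterpart. Intervals become spheres, circles become tori, and surfaces become the 3-manifolds studied by Hatcher and Wahl \cite{HW}. We prove his main theorem in the following form.

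\begin{theorem}\label{main}
There is a differential graded symmetric monoidal category $\OC$ with the properties below. Its objects are disjoint unions of spheres $S$ and tori $T$, and its morphisms are rational chains on classifying spaces of mapping class groups of 3-dimensional cobordisms. Write
$$j:\cO\hookrightarrow\OC\hookleftarrow\cC:i$$
for the full subcategories on the spheres and on the tori.
\begin{enumerate}
\item The category of split $\cO$ modules is equivalent to the category of cyclic $\Ci$ algebras. Every h-split $\cO$ module is quasi-isomorphic to a split one.
\item For a cyclic $\Ci$ algebra $A$, the extension $j_*A=\OC\otimes_\cO A$ is split, it computes the derived extension, and
$$H_*\big((i^*j_*A)(T)\big)\cong\Har_*(A,A).$$
\item The closed category $\cC$ acts naturally on the Harrison complex of $A$.
\end{enumerate}
\end{theorem}

The category $\OC$ is not the one defined in \cite{Cooper}, which contains \emph{all} chains on the classifying spaces. For such a category statement (2) is false, already when $A=\Q$; see section \ref{need}. We denote the category of all chains by $\OCh$, and our proof also gives the correct answer for it.

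\begin{theorem}\label{hochthm}
The value of $\OCh\otimes^{\mathbb L}_\cO A$ on the torus is quasi-isomorphic to the Hochschild complex of $A$.
\end{theorem}

Our $\OC$ is a subcategory of $\OCh$ with the same objects and the same open part. At each outgoing torus we allow only chains of Harrison type. This is close to the graph complex with which Cooper computes, where shuffle relations are imposed at the torus.

The proof rests on one observation. Label the ordinary vertices of a graph by the operad $\Ci$ and its torus vertices by a twisted Hochschild complex. The labellings form a projective resolution of the constant functor on a category of graphs. A single Tor computation then turns them into a projective resolution for the mapping class group. This replaces the intermediate categories, the double bar construction, the orbifold cube complexes and the comparison of orientations in \cite{Cooper}. As in that paper, we quote two facts from topology: the Hatcher--Wahl description of the mapping class groups, and the contractibility of an Outer Space, which we take from Guirardel and Levitt \cite{GL}.

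The link between the operad $\Ci$ and Outer Space \cite{CuV} is due to Kontsevich \cite{Kon}; see also \cite{CoV}. Our Tor computation is an equivariant version of the description of derived modular envelopes as homotopy colimits \cite{Cos04,Gia}. Treating the Hochschild complex as a module of operations follows Pirashvili \cite{Pir} and Wahl and Westerland \cite{WW}. The result closest to theorem \ref{hochthm} is that of Bianchi and Zhang \cite{BZ}, who build on \cite{Bia,BSZ}. They extend unital $E_\infty$ Frobenius algebras to an $\infty$-category of graph cobordisms and obtain Hochschild homology on the circle. We use neither their results nor any lemma of \cite{Cooper}.

\section{Algebra and Operads}

We work over $\Q$, with homological gradings and the Koszul sign rule.

\subsection{Modules}

A \emph{module} over a dg symmetric monoidal category is a lax symmetric monoidal dg functor $F$ to chain complexes. It is \emph{split} if the maps $\Q\to F(\emptyset)$ and $F(X)\otimes F(Y)\to F(X\otimes Y)$ are isomorphisms, and \emph{h-split} if they are quasi-isomorphisms. Two modules are \emph{quasi-isomorphic} if a zigzag of objectwise quasi-isomorphisms of modules joins them.

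\subsection{Homotopy Commutative Algebras}

We regard $\Ci$ as a cyclic operad and write $\Ci(I)$ for the operations whose inputs and output together form the set $I$, where $|I|\ge3$. We use two standard properties \cite{GiK,GeK}. Without its differential, $\Ci$ is the free cyclic operad on non-negatively graded spaces $K(I)$. The map to the commutative operad gives quasi-isomorphisms $\Ci(I)\to\Q$.

A \emph{cyclic $\Ci$ algebra} is a finite dimensional complex $A$ with a non-degenerate symmetric form and a map of cyclic operads $\Ci(I)\to A^{\otimes I}$, where tensors are composed by contraction. No unit is assumed. Morphisms preserve the operations, the form and its inverse.

For any $\Ci$ algebra $A$, let $A_+=\Q1\oplus A$ and let $s$ denote suspension. The \emph{Hochschild complex}
$$\Hoch(A)=A\oplus\bigoplus_{k\ge1}A_+\otimes(sA)^{\otimes k}$$
is the normalized Hochschild complex of the $\mathrm A_\infty$ algebra $A_+$, with the summand $\Q1$ removed. Its elements are written $a_0[a_1|\cdots|a_k]$.

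The \emph{Harrison complex}, with homology $\Har_*(A,A)$, is the quotient of $\bigoplus_{k\ge1}A\otimes(sA)^{\otimes k}$ by the shuffle products of the bracketed entries. Let $\epsilon_k\in\Q\Sigma_k$ be the first Eulerian idempotent. The Hodge decomposition for $\Ci$ algebras identifies this quotient with a subcomplex,
\begin{equation}\label{hodge}
\Harr(A)=\bigoplus_{k\ge1}A\otimes\epsilon_k\big((sA)^{\otimes k}\big)\subset\Hoch(A).
\end{equation}
See \cite[section 7]{HL}, where it is stated for the dual complexes.

\subsection{Labels for the Torus}\label{labels}

If $\tau$ is a strict automorphism of $A$, then $\Hoch(A,\tau)$ denotes the complex with coefficients twisted by $\tau$. In its differential, every entry carried cyclically past $a_0$ is replaced by its image under $\tau$.

\begin{definition}{($N(I)$)}
Let $I$ be a non-empty finite set. Let $F_I$ be the free $\Ci$ algebra on generators $x_{i,n}$ of degree zero, where $i\in I$ and $n\in\Z$, and put $\tau(x_{i,n})=x_{i,n+1}$. Then $N(I)$ is the summand of $\Hoch(F_I,\tau)$ in which each index $i$ occurs exactly once.
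\end{definition}

Two kinds of algebra maps commute with $\tau$, and so act on these complexes. The \emph{shift} by $m\in\Z^I$ sends $x_{i,n}$ to $x_{i,n+m_i}$. The \emph{substitution} at $i$ of an operation $q$ with inputs $J$ replaces $x_{i,n}$ by $q(x_{j,n}:j\in J)$ for all $n$. It turns a shift of $i$ into a simultaneous shift of $J$.

Let $P(J)\subset N(J)$ be the span of the \emph{words}
$$x_{j_0,0}[x_{j_1,0}|\cdots|x_{j_k,0}]\quad\text{and}\quad 1[x_{j_1,0}|\cdots|x_{j_k,0}].$$
Each monomial in $N(I)$ arises from a word by substitutions followed by a shift, uniquely up to renaming $J$. In this sense $N$, without its differential, is \emph{freely generated} by $P$. Dividing $N(I)$ by the shifts forgets the second indices, and leaves the multilinear part of the untwisted Hochschild complex of a free $\Ci$ algebra.

\begin{lemma}\label{acyclic}
The augmentation $N(I)\to\Q$, which sends each monomial of degree zero to $1$, is a quasi-isomorphism.
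\end{lemma}

\begin{proof}
Let $V$ be the span of the $x_{i,n}$. The map $F_I\to\Sym^{\ge1}V$ is a quasi-isomorphism. Filtering by word length shows that it induces one on twisted Hochschild complexes. With $\Q1$ restored, the target computes the Hochschild homology of $\Sym V$ with coefficients twisted by $\tau$. By the Koszul resolution this is the homology of
$$\Sym\big(V\xrightarrow{\,1-\tau\,}V\big),$$
where the two copies of $V$ lie in degrees $1$ and $0$. The map $1-\tau$ is injective with cokernel $\Q^I$. The homology is therefore $\Q[x_i:i\in I]$ in degree zero. Every step preserves the number of occurrences of each $i$, and the multilinear part of this polynomial ring is spanned by $\prod_i x_i$.
\end{proof}

\section{Cobordism Categories}\label{cobsec}

Let $S=S^2$ and $T=S^1\times\partial D^2$, each with a base point. The \emph{longitude} of $T$ is the circle $S^1\times\{*\}$ through the base point. Put
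$$M_{g,e,t}=\#^g(S^1\times S^2)\ \#^e D^3\ \#^t(S^1\times D^2),\qquad\kappa=2g+2t+e-2.$$
The boundary of this manifold is parametrized by $e$ copies of $S$ and $t$ copies of $T$, each of which may be incoming or outgoing.

In this paper a \emph{cobordism} is an oriented cobordism whose components are of the following kinds:
\begin{enumerate}
\item a manifold $M_{g,e,t}$ with $\kappa>0$,
\item $M_{0,2,0}=S^2\times[0,1]$ or $M_{1,0,0}=S^1\times S^2$,
\item the identity of $T$, which is adjoined formally and has no automorphisms.
\end{enumerate}
For the last two kinds $\kappa=0$. Cobordisms are closed under gluing, because two solid tori glued along $T$ give $S^1\times S^2$ and $\kappa$ is additive. We write $\Gamma(W)$ for the group of isotopy classes of orientation preserving diffeomorphisms of $W$ which fix the boundary.

\begin{remark}
The definitions in \cite[section 3]{Cooper} place further conditions on the incoming and outgoing boundary. The arguments there use caps, cups and cobordisms from spheres to a torus, so we have allowed all of these.
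\end{remark}

Gluing is associative only up to diffeomorphism. The next definition says what we mean by a strict category of chains on the spaces $B\Gamma(W)$.

\begin{definition}{($\OCh$)}\label{resdef}
A \emph{resolution} $E$ assigns to each cobordism $W$ a projective resolution $E(W)\to\Q$ over $\Q\Gamma(W)$, functorially in isotopy classes of diffeomorphisms rel boundary. It comes with units for the identity cobordisms and with natural maps of augmented complexes
$$E(W)\otimes E(W')\to E(W\sqcup W'),\qquad E(W)\otimes E(W')\to E(W'\circ W),$$
satisfying the axioms of a symmetric monoidal category. The associated category has morphisms
$$\OCh(X,Y)=\bigoplus_{[W:X\to Y]}E(W)_{\Gamma(W)},$$
where the sum is over diffeomorphism classes rel boundary. The \emph{open category} $\cO$ is the full subcategory on the spheres.
\end{definition}

The summand $E(W)_{\Gamma(W)}$ is a chain complex for $B\Gamma(W)$. Composition is strictly associative, since diffeomorphisms act trivially on coinvariants.

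The choice of resolution does not matter. If $E$ and $E'$ are resolutions then so is $E\otimes E'$, and the maps $E\leftarrow E\otimes E'\to E'$ induce quasi-isomorphisms of the associated categories. Such quasi-isomorphisms preserve the homotopy theory of modules and derived tensor products \cite[section 4]{Cos07}. It is therefore enough to construct one convenient resolution.

\section{Outer Spaces}

Until section \ref{gluesec}, we fix $W=M_{g,e,t}$ with $\kappa>0$.

\subsection{Marked Graphs}

A \emph{graph} for $W$ is a finite connected graph $G$ of first Betti number $g$. It has one leg for each boundary sphere and one \emph{special} vertex for each boundary torus. The free end of a leg is not counted as a vertex. The remaining vertices are \emph{ordinary} and have valence at least three.

Write $I_v$ for the set of half edges at $v$, and $I(G)$ for the union of the $I_v$ over special vertices. Let $\Aut(G)$ be the finite group of automorphisms fixing the legs and the special vertices. A \emph{collapse} $c:G\to G'$ contracts disjoint trees of internal edges, each containing at most one special vertex, and then applies an isomorphism.

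The space $|G|$ is obtained by attaching an oriented loop at each special vertex. Its boundary consists of these loops and the ends of the legs. A \emph{twist} $n\in\Z^{I(G)}$ acts on $|G|$ by making each half edge $h\in I(G)$ run $n_h$ times around the loop before it leaves.

A collapse $c$ induces a map $I(G')\to I(G)$, which sends a half edge to the first half edge of the path leading to it from the special vertex through the contracted tree. Pulling back gives $c_*:\Z^{I(G)}\to\Z^{I(G')}$. Dragging the contracted branches around the loops shows that $c\circ n\simeq(c_*n)\circ c$ rel boundary.

\begin{definition}{($\cG$, $\Sigma(W)$)}
The objects of $\cG$ are the graphs for $W$. A morphism $G\to G'$ is a pair $(n,c)$, consisting of a collapse $c$ followed by a twist $n\in\Z^{I(G')}$. Composition is given by
$$(n',c')(n,c)=(n'+c'_*n,\ c'c).$$
A \emph{marking} is a map $|G|\to W$ which induces an isomorphism on $\pi_1$, sends each leg end to the base point of its sphere, and sends each attached loop to the longitude of its torus. Homotopy classes of markings rel boundary form a contravariant functor $\Mark(-,W)$ on $\cG$. Its category of elements is $\Sigma(W)$.
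\end{definition}

Let $G_0$ be a wedge of $g$ circles, with $e$ legs and with $t$ further circles joined to it by arcs. It embeds in $W$ so that the leg ends are the base points of the spheres and the $t$ circles are the longitudes. There is a retraction $r:W\to G_0$ inducing an isomorphism on $\pi_1$.

\begin{theorem}[Hatcher--Wahl {\cite[theorem 1.1]{HW}}]\label{HW}
The map $\varphi\mapsto r\varphi|_{G_0}$ is a surjection with finite kernel from $\Gamma(W)$ to the group of components of the space of homotopy equivalences of $G_0$ fixing the leg ends and the $t$ circles pointwise.
\end{theorem}

Since $|G|$ is one dimensional, composition with $r$ identifies $\Mark(G,W)$ with the set of classes of homotopy equivalences $|G|\to G_0$ rel boundary. This set is non-empty, so it is a torsor for the group in the theorem. Hence $\Gamma(W)$ acts on $\Mark(G,W)$ \emph{transitively and with finite stabilizers}.

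\subsection{Contractibility}

\begin{theorem}[Guirardel--Levitt {\cite[theorem 6.1]{GL}}]\label{GL}
Let $\pi$ be a finitely generated group. The space of minimal metric simplicial $\pi$-trees with trivial edge stabilizers and a prescribed family of elliptic subgroups is either empty or contractible in the weak topology.
\end{theorem}

\begin{lemma}\label{contract}
The category $\Sigma(W)$ is contractible.
\end{lemma}

\begin{proof}
We first pass to trees. Let $\widetilde W$ be the universal cover, with deck group $\pi$. A marking pulls $\widetilde W$ back to a tree over $|G|$, containing one line for each lift of a longitude. Shrink each such line to a point. The result is a \emph{$W$-tree}: a $\pi$-tree whose quotient is a graph for $W$, which is free away from the special vertices, and whose leg ends and special vertices are equivariantly identified with the lifts of the sphere base points and of the longitudes.

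Conversely, take a $W$-tree with quotient $G$. To restore the lines, choose equivariantly, for each half edge at a special vertex, a lift of the base point at which to attach it. These choices form a torsor for $\Z^{I(G)}$. Each choice determines a marking, because an equivariant map from a free tree to $\widetilde W$ with prescribed boundary values exists and is unique up to homotopy. An equivariant collapse of $W$-trees then amounts to a morphism $(n,c)$ of marked graphs: $c$ is the map of quotients and $n$ is the difference of the attaching points. So $\Sigma(W)$ is equivalent to the category of $W$-trees and collapses.

Now induct on $e$. If $e=0$ then $\pi$ is free of rank $g+t\ge2$. The $W$-trees are exactly the simplicial trees of theorem \ref{GL} whose elliptic subgroups are those conjugate into the cyclic group of a longitude. They are irreducible, so there is at most one collapse between any two. Thus $\Sigma(W)$ is equivalent to the poset of open cones of the space in that theorem. The nerve of this poset is the spine of the space, and is contractible.

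If $\kappa=1$ then $(g,e,t)$ is $(0,3,0)$, $(1,1,0)$ or $(0,1,1)$. In each case there is one $W$-tree and it has no automorphisms.

Otherwise, fill one boundary sphere with a ball to obtain $W'$ with $\kappa>0$. Deleting the corresponding legs and erasing bivalent ordinary vertices takes $W$-trees to $W'$-trees. A $W$-tree over a given $W'$-tree $\Theta$ is determined by the vertex or edge of $\Theta$ at which one fixed lift of the deleted leg is attached. The fibre over $\Theta$ is therefore the incidence poset of the vertices and edges of a tree, which is contractible. A collapse of $\Theta$ carries the point of attachment with it, so the functor is cofibred. By Quillen's Theorem A \cite{Qui} it is a homotopy equivalence.
\end{proof}

\subsection{Homology}

For a graph $G$, put
\begin{align*}
L(G)&=\bigotimes_{v\text{ ordinary}}\Ci(I_v)\otimes\bigotimes_{v\text{ special}}N(I_v),\\
K(G)&=\bigotimes_{v\text{ ordinary}}K(I_v)\otimes\bigotimes_{v\text{ special}}P(I_v).
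\end{align*}
Collapses act on $L$ by composition and substitution, and twists act by shifts. This makes $L$ a covariant functor from $\cG$ to augmented chain complexes.

\begin{theorem}\label{resolve}
The complex $E(W)=\Q[\Mark(-,W)]\otimes_\cG L$ is a projective resolution of $\Q$ over $\Q\Gamma(W)$. As a graded vector space,
$$E(W)_{\Gamma(W)}=\bigoplus_{[G]}K(G)_{\Aut(G)}.$$
\end{theorem}

\begin{proof}
Since $\Ci$ and $N$ are freely generated, a label at a vertex is a sum of trees labelled by generators. Choosing a tree at every vertex of a graph is the same as choosing a collapse onto that graph. Taking shifts into account, we obtain an isomorphism of graded functors
\begin{equation}\label{free}
L=\bigoplus_{[G]}\Q[\cG(G,-)]\otimes_{\Aut(G)}K(G).
\end{equation}
The groups $\Aut(G)$ are finite, so $L$ is projective in each degree. By lemma \ref{acyclic} and the K\"unneth formula, it resolves the constant functor $\Q$. Hence, by lemma \ref{contract},
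$$H_*(E(W))=\Tor^\cG_*\big(\Q[\Mark(-,W)],\Q\big)=H_*(\Sigma(W);\Q)=\Q.$$
Equation \eqref{free} also gives
$$E(W)=\bigoplus_{[G]}\Q[\Mark(G,W)]\otimes_{\Aut(G)}K(G).$$
By theorem \ref{HW}, each $\Q[\Mark(G,W)]$ is a projective $\Q\Gamma(W)$ module with coinvariants $\Q$. Both remaining claims follow.
\end{proof}

\subsection{Gluing}\label{gluesec}

The connected cobordisms with $\kappa=0$ have finite mapping class groups, and for them we put $E=\Q$. We draw $S^2\times[0,1]$ and $S^1\times S^2$ as an interval and a circle without vertices. For disconnected $W$ we take the tensor product over components. This is again projective, since the product of the groups of the components has finite index in $\Gamma(W)$.

To glue along spheres one simply joins legs. To glue along tori we need one auxiliary map.

For non-empty finite sets $I$ and $J$, let $Z_{I,J}$ be the graph with one vertex, one loop and legs $I\sqcup J$. Markings with target $Z_{I,J}$ are the same as markings with target $M_{1,|I|+|J|,0}$. So they define a complex $E(Z_{I,J})$, and it resolves $\Q$.

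These complexes admit shifts and substitutions. A shift composes the marking with a twist of $Z_{I,J}$. A substitution grafts a labelled vertex onto a leg, and composes the marking with the collapse of the new edge. These operations obey the same relations as they do on $N(I)\otimes N(J)$.

\begin{lemma}\label{pairing}
There are maps of augmented complexes
$$\mu:N(I)\otimes N(J)\to E(Z_{I,J})$$
which commute with shifts, substitutions and bijections of $I$ and of $J$.
\end{lemma}

\begin{proof}
We use the method of acyclic models. By freeness it suffices to define $\mu(w)$ for $w\in P(I)\otimes P(J)$, which we do by induction on degree. In degree zero, choose a chain with the required augmentation. In positive degree, $dw$ involves only words of lower degree. So $\mu(dw)$ is already defined, and it is a cycle of augmentation zero. By theorem \ref{resolve} it is a boundary. Choose a primitive linearly in $w$, and average over the permutations of $I$ and of $J$.
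\end{proof}

Fix such a $\mu$ once and for all.

\begin{theorem}\label{glue}
The complexes $E(W)$ form a resolution in the sense of definition \ref{resdef}.
\end{theorem}

\begin{proof}
Take marked labelled graphs $G$ and $G'$ for composable cobordisms $W$ and $W'$. Formal identities of $T$ act as identities, so we ignore them. Glue $|G|$ to $|G'|$ along the common boundary. The union maps to $W'\circ W$. By van Kampen's theorem this map is an equivalence of fundamental groupoids, because the meridian of each glued torus is trivial on both sides.

Each glued torus leaves a copy of $Z_{I,J}$ in the union, carrying two labels $\ell\in N(I)$ and $\ell'\in N(J)$. Replace this copy by $\mu(\ell\otimes\ell')$. The latter is a sum of labelled graphs, each with a homotopy equivalence to $Z_{I,J}$ fixing the leg ends. The result is therefore a sum of marked labelled graphs for $W'\circ W$.

The relations in the tensor product over $\cG$ are generated by isomorphisms, twists and collapses of single edges. Those which involve a glued special vertex are respected by lemma \ref{pairing}. The others take place away from the replacement. We thus obtain a natural map of augmented complexes $E(W)\otimes E(W')\to E(W'\circ W)$.

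Distinct tori correspond to distinct vertices, and a replacement creates only ordinary vertices. Replacements therefore commute with each other, with the joining of legs and with disjoint union. This gives the axioms of a symmetric monoidal category.
\end{proof}

From now on $\OCh$ and $\cO$ are formed with this resolution. By theorem \ref{resolve}, their morphisms are unmarked, possibly disconnected graphs labelled by $K$ and $P$. The differential applies $d$ to one label, forgets the shifts, and expands the result as a sum of trees.

\begin{definition}{($\OC$, $\cC$)}
Let $P^{(1)}(J)\subset P(J)$ be the span of the elements $x_{j_0,0}\otimes\epsilon_k[x_{j_1,0}|\cdots|x_{j_k,0}]$ with $k\ge1$. The \emph{open-closed category} $\OC\subset\OCh$ is spanned by the graphs whose outgoing special vertices are all labelled by $P^{(1)}$. The \emph{closed category} $\cC$ is its full subcategory on the tori.
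\end{definition}

This span is closed under the differential, by \eqref{hodge} applied to free algebras. It is closed under composition, because each outgoing special vertex of a composite is an outgoing special vertex of one factor, with its label unchanged. It contains $\cO$, the identities and the symmetries, and is closed under disjoint union.

\section{The Open Category}

Let $\cB\subset\cO$ be spanned by the graphs without vertices. This is the Brauer category, the free linear symmetric monoidal category on an object with a non-degenerate symmetric form. For a $\cB$ module $F$, write $F(n)=F(S^{\otimes n})$. Multiplying two elements and contracting a pair of slots makes the complexes $F(n)$ into a cyclic operad.

\begin{theorem}\label{open}
An $\cO$ module is the same as a $\cB$ module $F$ with a map of cyclic operads $\Ci\to F$. In particular, the category of split $\cO$ modules is equivalent to that of cyclic $\Ci$ algebras.
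\end{theorem}

\begin{proof}
Regard each vertex of a graph in $\cO$ as a morphism $\emptyset\to S^{\otimes n}$. The graph is then a union of vertices and identities followed by a morphism of $\cB$, uniquely up to reordering the vertices and their half edges. So an extension of $F$ to $\cO$, ignoring differentials, is a choice of equivariant maps $K(n)\to F(n)$. The differential of a vertex is its differential in $\Ci$. The extension is therefore a dg functor exactly when these maps define a map of dg cyclic operads.

Finally, a split $\cB$ module has the form $F(n)=A^{\otimes n}$, where $A$ is a finite dimensional complex with a non-degenerate symmetric form.
\end{proof}

It remains to treat h-split modules. The following argument is a form of homotopy transfer, and is not needed for the computation on the torus.

\begin{theorem}\label{rectify}
Every h-split $\cO$ module $F$ is quasi-isomorphic to a split one.
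\end{theorem}

\begin{proof}
It is enough to prove this for $\cB$ modules. Indeed, a map from $\Ci$ can be pushed forward along any quasi-isomorphism. To move it backward along a quasi-isomorphism $F'\to F$, form the path module $F'\times_F(F\otimes\Q[u,du])$, using evaluation at $u=0$. It maps to $F'$ by a quasi-isomorphism, and evaluation at $u=1$ is a surjective quasi-isomorphism to $F$. The map $\Ci\to F$ lifts along this surjection, by induction on the degree of the generators and averaging.

The homology of $F$ is the split $\cB$ module $n\mapsto H^{\otimes n}$, where $H=H_*(F(1))$. Let $\gamma_H\in H^{\otimes2}$ be the inverse of its form. In any $\cB$ module $D$, let $\gamma\in D(2)$ be the image of $1$ under the cup. A \emph{frame} on $D$ is a chain map $\iota:H\to D(1)$ together with a symmetric element $h\in D(2)$ of degree one such that
$$dh=\gamma-\iota^{\otimes2}\gamma_H.$$
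Call a frame \emph{good} if $\Q\to D(0)$ is a quasi-isomorphism and $\iota$ preserves the form on homology. Choosing representative cycles gives a good frame on $F$.

For a good frame, the map $D(0)\otimes H^{\otimes n}\to D(n)$ induced by $\iota$ is a quasi-isomorphism. To see this, pair with the image of $\iota$ to obtain a map in the other direction. One composite is the identity on homology, since $\iota$ preserves the form. The other contracts each slot with $\iota^{\otimes2}\gamma_H$. Through $h$ it is homotopic to contraction with $\gamma$, which is the identity. Consequently, any map which preserves good frames is a quasi-isomorphism.

Let $U$ be the universal $\cB$ module with a frame. It is spanned by Brauer diagrams whose strands may carry beads $h$ and may end in elements of $H$. The algebra $U(0)$ is free graded commutative on the connected closed diagrams, which are circles and intervals. Its differential lowers the number of beads, so it is cofibrant among commutative dg algebras \cite{Hin}.

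Factor $U(0)\to F(0)$ as a cofibration $U(0)\to R$ followed by a quasi-isomorphism. Then $\Q\to R$ is a trivial cofibration, so it has a retraction $R\to\Q$. The maps
$$F\longleftarrow U\otimes_{U(0)}R\longrightarrow U\otimes_{U(0)}\Q$$
preserve good frames. We may therefore assume that $F(0)=\Q$.

Now $\iota$ preserves the form exactly, so contraction of a slot with $\iota^{\otimes2}\gamma_H$ is a self-adjoint idempotent $\rho$ with $\rho\iota=\iota$. Replace $h$ by $(1-\rho)^{\otimes2}h$. This leaves $dh$ unchanged, and makes every interval with a bead evaluate to zero. A circle with beads evaluates to zero because it has positive degree. A closed diagram without beads has the same value in $F$ as in its homology.

Thus $F$ and the split module $H^{\otimes\bullet}$, with frame $(\mathrm{id},0)$, define the same map $U(0)\to\Q$. Using this map we obtain quasi-isomorphisms
\[F\longleftarrow U\otimes_{U(0)}\Q\longrightarrow H^{\otimes\bullet}.\qedhere\]
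\end{proof}

This proves theorem \ref{main}(1). In particular, once quasi-isomorphisms of modules are inverted, the category of h-split modules is equivalent to its full subcategory of cyclic $\Ci$ algebras.

\section{Extension to the Torus}

\begin{theorem}\label{extend}
Let $Y=S^{\otimes a}\otimes T^{\otimes b}$. The right $\cO$ modules $\OC(-,Y)$ and $\OCh(-,Y)$ are flat. For a cyclic $\Ci$ algebra $A$, there are natural isomorphisms of complexes, compatible with disjoint union,
\begin{align*}
(\OC\otimes_\cO A)(Y)&\cong A^{\otimes a}\otimes\Harr(A)^{\otimes b},\\
(\OCh\otimes_\cO A)(Y)&\cong A^{\otimes a}\otimes\Hoch(A)^{\otimes b}.
\end{align*}
\end{theorem}

\begin{proof}
A graph from spheres to $Y$ has exactly $b$ special vertices, all outgoing. Cutting them out leaves an arbitrary graph of $\cO$. So, as a graded right module, $\OC(-,Y)$ is
$$\bigoplus_{n_1,\ldots,n_b\ge1}\Big(\bigotimes_{l=1}^bP^{(1)}(n_l)\Big)\otimes_{\Sigma_{n_1}\times\cdots\times\Sigma_{n_b}}\cO\big(-,S^{\otimes(a+n_1+\cdots+n_b)}\big).$$
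Filter it by the total degree of the words. The differential of a word involves only words of lower degree. Each filtration quotient is therefore a summand of a sum of shifted representable modules. Hence tensoring with $\OC(-,Y)$ preserves quasi-isomorphisms and computes the derived tensor product.

By the Yoneda lemma, tensoring with $A$ replaces $\cO(-,S^{\otimes n})$ by $A^{\otimes n}$. Each torus thus contributes a factor
$$\bigoplus_{n}P^{(1)}(n)\otimes_{\Sigma_n}A^{\otimes n}=\Harr(A).$$
The differential of a word is its Hochschild differential in a free algebra, and the tensor product evaluates the operations in it on $A$. This gives the differential of $\Harr(A)$. For $\OCh$, replace $P^{(1)}$ by $P$.
\end{proof}

Theorem \ref{main}(2) and theorem \ref{hochthm} follow.

\subsection{Deligne's Conjecture}

\begin{corollary}
For each cyclic $\Ci$ algebra $A$ there are chain maps
$$\cC(T^{\otimes m},T^{\otimes n})\otimes\Harr(A)^{\otimes m}\to\Harr(A)^{\otimes n},$$
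natural in $A$ and compatible with composition and disjoint union.
\end{corollary}

\begin{proof}
The category $\OC$ acts on $\OC\otimes_\cO A$ by composition. Restrict to $\cC$ and apply theorem \ref{extend}.
\end{proof}

This completes the proof of theorem \ref{main}.

\subsection{The Need for a Subcategory}\label{need}

Statement (2) of theorem \ref{main} fails for a category of all chains on classifying spaces, whichever cobordisms are admitted. Such a category has a constant module $\Q$, on which chains act through the augmentation. Its open part is the Frobenius algebra $A=\Q$.

If there is a cobordism from spheres to $T$, then the counit $(j_*A)(T)\to\Q$ is surjective on $H_0$, for the derived extension as well as the ordinary one. But $\Har_*(\Q,\Q)=0$. If there is no such cobordism, then $(j_*A)(T)=0$ for every $A$. But $\Har_1(A,A)\ne0$ for the Frobenius algebra $A=\Q[x]/(x^2)$.

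Adding a copy of $A$ to Harrison homology in degree zero does not rescue the statement for $\OCh$. The algebra $\Q[x]/(x^2)$ has Hochschild homology in every non-negative degree. It is a complete intersection, so its Harrison homology vanishes above degree two.

One source of the discrepancy lies in \cite[section 4]{Cooper}, where slides over a boundary torus are discarded on the grounds that the boundary is fixed. These slides do fix the boundary. For example, $\Gamma(M_{0,1,1})\cong\Z\times\Z/2$, and the factor $\Z$ slides the sphere around the longitude \cite[lemma 1.2]{HW}. Such slides are the twists in the category $\cG$, and lemma \ref{acyclic} shows that resolving them produces the whole Hochschild complex.

\end{document}
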